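\documentclass[]{scrartcl}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}

\title{Terao's conjecture for dense hyperplane arrangements over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Terao's conjecture, over every field of characteristic $p$, for the lattice of any $\ell$-dimensional arrangement over $\F_p$ with at least $4(p+\dots+p^{\ell-2})$ hyperplanes.
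For every prime power $q$, we also show that a lattice-preserving reduction to $\F_q$ of a free arrangement with more than $3(q+\dots+q^{\ell-2})$ hyperplanes is free.
The second bound is sharp when $\ell=3$ and $q$ is an odd prime.
\end{abstract}

\section{Introduction}
Fix a field $\K$ and put $S=\K[x_1,\dots,x_\ell]$.
By an arrangement $\A$ we mean a finite set of hyperplanes $H=\{\alpha_H=0\}$ through the origin of $\K^\ell$.
The derivations $\theta$ of $S$ with $\alpha_H\mid\theta(\alpha_H)$ for each $H\in\A$ form a graded $S$-module $D(\A)$, which contains the Euler derivation $\theta_E=\sum x_i\partial_i$.
When this module has a homogeneous basis, $\A$ is called free, and the degrees of the basis elements are its exponents.
We write $L(\A)$ for the intersection lattice.

\begin{conjecture}[Terao \cite{Te}, {\cite[Conjecture 4.138]{OT}}]\label{conj}
Of two arrangements over the same field with isomorphic intersection lattices, either both are free or neither is.
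\end{conjecture}

In rank $3$ this is known for up to $14$ hyperplanes over any field (Barakat and K\"uhne \cite{BK}) and for up to $20$ hyperplanes over $\mathbb{C}$ (Anghel and Stan \cite{AS}).
Reduction modulo a prime has produced the following negative results.
\begin{itemize}
\item Ziegler \cite[Example 4.1]{Zi} gave a free arrangement of $9$ planes in characteristic $0$ whose reduction to $\F_3$ keeps the lattice and loses freeness.
\item Tsujie \cite{Ts} found a free arrangement of $27$ planes over a cubic field with the same behavior over $\F_{11}$.
At a second prime above $11$ both the lattice and freeness survive, so Conjecture~\ref{conj} is false over $\F_{121}$.
\end{itemize}

In both examples the reduction to $\F_q$ acquires the Frobenius derivation $\varphi=\sum x_i^q\partial_i$, which does not lift.
Yoshinaga \cite{Yo} showed that the lattice determines freeness among arrangements over $\F_q$ with sufficiently many hyperplanes; in rank $3$, $2q$ hyperplanes suffice.
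His theorem requires both arrangements to be defined over $\F_q$, and the two examples above show that it fails otherwise.

In this article, we will allow the second arrangement to be defined over a larger field.
Let $R$ be a discrete valuation ring, of equal or mixed characteristic, with fraction field $\K$ and residue field $k\supseteq\F_q$.
We call an arrangement $\B$ over $\F_q$ a \emph{good reduction} of an arrangement $\A$ over $\K$ if the following conditions hold:
\begin{itemize}
\item The forms $\alpha_H$ have coefficients in $R$, and their reductions $\bar\alpha_H$ have coefficients in $\F_q$ and define $\B$.
\item Every set of forms $\alpha_H$ has the same rank as its reduction.
\end{itemize}
This covers reduction modulo a prime of a number field, and also specialization in a one-parameter family with constant lattice.
Throughout, $\ell\geq3$.

\begin{theorem}\label{thm:reduction}
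Let $\B$ be an arrangement in $\F_q^\ell$ with $|\B|>3(q+q^2+\dots+q^{\ell-2})$.
If $\B$ is a good reduction of a free arrangement, then $\B$ is free.
\end{theorem}

For $\ell=3$ the hypothesis reads $|\B|>3q$, and it cannot be weakened for any odd prime $q$ (Example~\ref{ex}).
Over a prime field we can treat all realizations of the lattice, whether or not they specialize to $\B$.

\begin{theorem}\label{thm:prime}
Let $p$ be a prime and let $\B$ be an arrangement in $\F_p^\ell$ with $|\B|\geq4(p+p^2+\dots+p^{\ell-2})$.
Let $\A$ be an arrangement over any field of characteristic $p$ with $L(\A)\simeq L(\B)$.
Then $\A$ is defined over $\F_p$ in suitable coordinates, and $\A$ is free if and only if $\B$ is free.
\end{theorem}

In particular, a rank $3$ counterexample that has one member defined over $\F_p$, as Tsujie's does, has fewer than $4p$ hyperplanes.
These theorems fall short of the main remaining questions.
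They do not decide Conjecture~\ref{conj} in characteristic $0$, and they give no counterexample in a characteristic other than $11$.
We also do not know whether the last assertion of Theorem~\ref{thm:prime} holds for all prime powers.

The main step towards Theorem~\ref{thm:reduction} is that $\varphi$ lifts when there are more than $3q$ planes.
Such a statement is not formal: over $\mathbb{C}$, Anghel, Anghel and Stan \cite{AAS} have a lattice-preserving deformation of $21$ planes along which $\sum x_i^9\partial_i$ does not extend.
Both of our proofs use the classical inflection determinant of a vector field (see Pereira \cite{Pe}), which was applied to Conjecture~\ref{conj} over $\mathbb{C}$ in \cite{AS,MSS}.
There one uses that it is nonzero, whereas here we use that it vanishes.

\section{Frobenius derivations}
Let $k\supseteq\F_q$ be a field.
A subspace of $k^\ell$ is called \emph{rational} if it is defined over $\F_q$.
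Put $\varphi_i=\sum_jx_j^{q^i}\partial_j$, so that $\varphi_0=\theta_E$ and $\varphi_1=\varphi$.
These derivations are unchanged by rational changes of coordinates and are tangent to every rational hyperplane.
The determinant of $\ell$ derivations means the determinant of their coefficients.

Recall that the Moore determinant $\det(x_j^{q^{i-1}})_{1\leq i,j\leq m}$ is, up to a constant, the product of the nonzero rational linear forms in $x_1,\dots,x_m$, taken up to scalars.
For a rational hyperplane $H=\{\alpha_H=0\}$ and any derivation $\eta$ we have
\begin{equation}\label{eq:w}
\det(\varphi_0,\dots,\varphi_{\ell-2},\eta)|_H=w_H\cdot\eta(\alpha_H)|_H,
\end{equation}
where $w_H\neq0$ is a constant multiple of the Moore determinant in rational coordinates on $H$.

\begin{lemma}\label{lem:ideal}
If a homogeneous polynomial $F$ vanishes identically on every rational subspace of codimension $2$, then $F=\det(\varphi_0,\dots,\varphi_{\ell-2},\eta)$ for a homogeneous derivation $\eta$.
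\end{lemma}

\begin{proof}
The maximal minors of the coefficient matrix of $\varphi_0,\dots,\varphi_{\ell-2}$ vanish at a point exactly when its coordinates span an $\F_q$-space of dimension at most $\ell-2$.
Their zero set is therefore the union of the rational subspaces of codimension $2$.
By the Hilbert--Burch theorem, the ideal they generate has no embedded component.
At the generic point of $\{x_1=x_2=0\}$, two of the minors are unit multiples of $x_1$ and $x_2$.
Hence the ideal is radical and contains $F$.
\end{proof}

We regard an arrangement $\A$ of rank $3$ as a set of $n$ lines in $\PP^2$.
Let $m_P$ be the number of lines through a point $P$, and put
\[
\chi_0(\A,t)=t^2-(n-1)t-(n-1)+\sum_{m_P\geq2}(m_P-1).
\]
This polynomial depends only on $L(\A)$.
If $\A$ is free with exponents $(1,d_1,d_2)$, then $\chi_0(\A,t)=(t-d_1)(t-d_2)$ by Terao's factorization theorem \cite{OT}; this also follows from \eqref{eq:chern} below.
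If $\B$ consists of $n$ rational lines and exactly $z$ points of $\PP^2(\F_q)$ lie on none of them, then counting points gives
\begin{equation}\label{eq:chi}
\chi_0(\B,t)=(t-q)(t-(n-1-q))+z.
\end{equation}
The next lemma is the argument by which Ziegler's example is explained in \cite{Ts}.

\begin{lemma}\label{lem:obstruction}
In this situation, suppose that $n\geq2q+1$ and $z>0$, and let $L(\A)\simeq L(\B)$.
If $D(\A)$ contains a derivation of degree $q$ outside $S\theta_E$, then $\A$ is not free.
\end{lemma}

\begin{proof}
Otherwise the exponents $d_1\leq d_2$ satisfy $d_1\leq q$, and so $d_2=n-1-d_1\geq q$.
Then $z=(q-d_1)(q-d_2)\leq0$.
\end{proof}

For $X\in L(\A)$, let $\A_X$ be the set of members containing $X$, regarded as an arrangement in $\K^\ell/X$, and let $\A^X$ be the arrangement cut on $X$ by the other members.
If $\A$ is free, then so is $\A_X$ \cite[Theorem 4.37]{OT}.
The following is a form of Yoshinaga's criterion \cite{Yo}.

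\begin{proposition}\label{prop:criterion}
Let $\B$ be an arrangement in $\F_q^\ell$ with $|\B|>3(q+\dots+q^{\ell-2})$.
Then $\B$ is non-free if and only if some $X\in L(\B)$ of codimension $3$ satisfies $|\B_X|>3q$ and $\chi_0(\B_X,q)>0$.
\end{proposition}

\begin{proof}
If there is such an $X$, then $\B_X$ is non-free by Lemma~\ref{lem:obstruction}, and hence so is $\B$.

Suppose that every rational subspace of codimension $2$ lies in a member of $\B$.
By Lemma~\ref{lem:ideal}, $\prod_{H\in\B}\alpha_H=\det(\varphi_0,\dots,\varphi_{\ell-2},\eta)$ for some $\eta$, and $\eta\in D(\B)$ by \eqref{eq:w}.
Then $\B$ is free by Saito's criterion \cite[Theorem 4.19]{OT}.

Thus, if $\B$ is non-free, some rational subspace $W$ of codimension $2$ lies in no member of $\B$.
Each member meets $W$ in one of the $1+q+\dots+q^{\ell-3}$ rational hyperplanes of $W$, so one of these, say $X$, lies in more than $3q$ members.
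Since $3q>q+1$, we have $X\in L(\B)$.
The point $W/X$ lies on no line of $\B_X$, so $\chi_0(\B_X,q)>0$ by \eqref{eq:chi}.
\end{proof}

\section{Lifting}

\begin{theorem}\label{thm:lift}
Let $R$ be complete, and let an arrangement $\B$ of $n>3q$ lines in $\PP^2(\F_q)$ be a good reduction of $\A$.
Then $D(\A)$ contains a homogeneous derivation of degree $q$, with coefficients in $R[x_1,x_2,x_3]$, whose reduction is $\varphi$.
\end{theorem}

Let $\pi$ be a uniformizer of $R$.
A bar denotes reduction modulo $\pi$.
We freely use changes of coordinates in $\mathrm{GL}_3(R)$ whose reductions lie in $\mathrm{SL}_3(\F_q)$.
They preserve $\varphi$ and the forms $w_{\bar H}$ of \eqref{eq:w}, and they multiply determinants by units congruent to $1$.

\begin{lemma}\label{lem:division}
Let $\alpha_1,\dots,\alpha_m$ define distinct members of $\A$.
If a form $G\in R[x_1,x_2,x_3]$ lies in $(\alpha_i,\pi^j)$ for each $i$, then $G=\alpha_1\cdots\alpha_m\,g+\pi^jG'$ for some forms $g$ and $G'$.
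\end{lemma}

\begin{proof}
Suppose that $G=\alpha_1\cdots\alpha_{i-1}g+\pi^jG'$.
The ring $R[x_1,x_2,x_3]/(\alpha_i)$ is a polynomial ring over $R$, in which the prime element $\pi$ does not divide $\alpha_1\cdots\alpha_{i-1}$.
Hence $g\in(\alpha_i,\pi^j)$, and we conclude by induction on $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Suppose that $\theta=\sum a_i\partial_i$ has degree $q$, reduces to $\varphi$, and satisfies
\[
\theta(\alpha_H)|_H=\pi^ju_H\qquad(H\in\A)
\]
for some $j\geq1$, where $u_H$ is a form of degree $q$ on $H$ with coefficients in $R$.
For $j=1$, any lift of $\varphi$ has this property.
We will find a derivation $\eta$ of degree $q$ over $k$ with
\begin{equation}\label{eq:goal}
\eta(\bar\alpha_H)|_{\bar H}=\bar u_H\qquad(H\in\A).
\end{equation}
Subtracting $\pi^j$ times a lift of $\eta$ from $\theta$ then replaces $j$ by $j+1$, and the limit of this process is the required derivation.
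Put $F_H=w_{\bar H}\,\bar u_H$, a form of degree $2q+1$ on $\bar H$.

\medskip\noindent
\textit{Step 1. There is a form $F$ over $k$ of degree $2q+1$ with $F|_{\bar H}=F_H$ for all $H$.}

Let $C$ be the reduced plane curve $\bigcup\bar H$.
Every section of $\mathcal{O}_C(2q+1)$ extends to $\PP^2$.
So it suffices to show, for each intersection point $P$ of $\B$, that the $F_H$ with $P\in\bar H$ are restrictions of a single form.
There are $m\leq q+1$ such lines.
The corresponding lines of $\A$ are concurrent, and we choose coordinates in which their common point is $(0:0:1)$.

For one of these lines, write $\alpha_H=c_1x_2-c_2x_1$ and parametrize $H$ by $(\tau c_1,\tau c_2,x_3)$.
The form $G=x_1a_2-x_2a_1$, which does not depend on $H$, satisfies
\[
G|_H=\tau\,\theta(\alpha_H)|_H=\pi^j\tau u_H.
\]
Lemma~\ref{lem:division} gives one form $G'$ with $G'|_H=\tau u_H$ for all $m$ lines.
Since $\bar c_1,\bar c_2\in\F_q$, we have $w_{\bar H}=\tau^qx_3-\tau x_3^q$, and therefore
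\[
F_H=\tau^qx_3\bar u_H-x_3^q\,\bar G'|_{\bar H}.
\]
Let $Q_H$ be the product of the defining forms of the other $m-1$ lines of $\B$ through $P$.
On $\bar H$ it is a nonzero multiple of $\tau^{m-1}$, and $m-1\leq q$.
Hence $\tau^qx_3\bar u_H=(h_HQ_H)|_{\bar H}$ for some form $h_H$.
The form $\sum_Hh_HQ_H-x_3^q\bar G'$ has the required restrictions.

\medskip\noindent
\textit{Step 2. The inflection determinant}
\begin{equation}\label{eq:inflection}
I(\theta)=\det\begin{pmatrix}x_1&x_2&x_3\\ a_1&a_2&a_3\\ \theta(a_1)&\theta(a_2)&\theta(a_3)\end{pmatrix}
\end{equation}
\textit{equals $\pi^jJ$ for a form $J$ over $R$ with $\bar J=\varphi(F)$.}

Fix $H$ and choose coordinates with $\alpha_H=x_3$.
Then $a_3=x_3c+\pi^ju$, where $u=u_H\in R[x_1,x_2]$ and $\bar c=x_3^{q-1}$.
On $H$ the last column of \eqref{eq:inflection} has entries $0$, $\pi^ju$ and $\pi^j(uc+\theta(u))$.
Thus $I(\theta)|_H=\pi^jJ_H$, where
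\[
J_H=\Bigl((uc+\theta(u))(x_1a_2-x_2a_1)-u\,(x_1\theta(a_2)-x_2\theta(a_1))\Bigr)\Big|_H.
\]
Now $\bar c$ vanishes on $\bar H$, and $\varphi$ annihilates both $\bar a_i=x_i^q$ and $w_{\bar H}=x_1x_2^q-x_1^qx_2$.
It follows that
\[
\bar J_H=w_{\bar H}\,\varphi(\bar u)=\varphi(F_H)=\varphi(F)|_{\bar H}.
\]
The degree of $I(\theta)$ is $3q<n$, so Lemma~\ref{lem:division}, applied to all the lines, gives $I(\theta)=\pi^jJ$.
The forms $\bar J$ and $\varphi(F)$ have degree $3q$ and agree on $n$ lines.
Hence they are equal.

\medskip\noindent
\textit{Step 3. The form $F$ vanishes at every nonzero $v\in\F_q^3$.}

We may assume that $v_3=1$.
In the chart $x_3=1$, the equations $a_i-x_ia_3=0$ $(i=1,2)$ reduce to $x_i^q-x_i=0$, and the Jacobian matrix of these is invertible.
By Hensel's lemma, $v$ lifts to a solution $\tilde v\in R^3$.
The first two rows of \eqref{eq:inflection} are proportional at $\tilde v$, so $J(\tilde v)=0$.
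Step 2 and Euler's identity now give
\[
0=\varphi(F)(v)=\sum_iv_i\,\partial_iF(v)=(2q+1)F(v)=F(v).
\]

By Step 3 and Lemma~\ref{lem:ideal}, $F=\det(\theta_E,\varphi,\eta)$ for a derivation $\eta$ of degree $q$.
Restricting to $\bar H$ and cancelling $w_{\bar H}$, we obtain \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $\B$ be a good reduction of $\A$, and suppose that $\B$ is non-free.
Freeness is unaffected by field extension, so we may assume that $R$ is complete.
Take $X\in L(\B)$ as in Proposition~\ref{prop:criterion}, and let $Y\in L(\A)$ correspond to it.
Choose three forms of $\A_Y$ with independent reductions.
The other forms of $\A_Y$ are $R$-linear combinations of these, so $\B_X$ is a good reduction of $\A_Y$.
By Theorem~\ref{thm:lift}, $D(\A_Y)$ contains a lift of $\varphi$, which cannot be a multiple of $\theta_E$.
By Lemma~\ref{lem:obstruction}, $\A_Y$ is non-free.
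Therefore $\A$ is non-free.
\end{proof}

\begin{example}\label{ex}
The following is the direct extension of Ziegler's example from $3$ to any odd prime $p$.
Let $\zeta$ be a primitive $p$-th root of unity, $R=\mathbb{Z}_p[\zeta]$, and $\pi=\zeta-1$.
The reflection arrangement $\A$ defined by
\[
(y_1^p-y_3^p)(y_2^p-y_3^p)(y_1^p-y_2^p)
\]
is free with exponents $(1,p+1,2p-2)$ \cite[Section 6.4]{OT}.
Substitute $(y_1,y_2,y_3)=(x_3+\pi x_1,x_3+\pi x_2,x_3)$ and divide each linear factor by $\pi$.
The factors $y_1-\zeta^ay_3$, $y_2-\zeta^by_3$ and $y_1-\zeta^cy_2$ then reduce to
\[
x_1-ax_3,\qquad x_2-bx_3,\qquad x_1-x_2-cx_3.
\]
Before and after reduction, three lines are concurrent exactly when they belong to one family, or belong to three different families and $a\equiv b+c\pmod p$.
So we obtain a good reduction with $3p$ lines.
It misses $p-2$ rational points of the line $x_3=0$, and hence is non-free by Lemma~\ref{lem:obstruction}.
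\end{example}

\section{Prime fields}
We first describe the derivations with vanishing inflection determinant.
The appearance of $p$-th powers is analogous to Sz\H{o}nyi's theorem that small minimal blocking sets meet each line in $1$ modulo $p$ points \cite{Sz}.

\begin{lemma}\label{lem:power}
Let $\K$ have characteristic $p>0$, let $\ell=3$, and let $\theta\notin S\theta_E$ be a homogeneous derivation with $I(\theta)=0$.
Then $\theta_E\wedge\theta=g\,\theta_E\wedge\Phi$ for a form $g$ and a homogeneous derivation $\Phi$ with coefficients in $\K[x_1^p,x_2^p,x_3^p]$.
\end{lemma}

\begin{proof}
In the chart $x_3=1$ with coordinates $x,y$, the vector field induced by $\theta$ is a multiple of $\xi=a\partial_x+b\partial_y$ with $a$ and $b$ coprime.
The determinant \eqref{eq:inflection} is unchanged by adding a multiple of $\theta_E$ to $\theta$, and is multiplied by $h^3$ when $\theta$ is multiplied by $h$.
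So the hypothesis says that $a\,\xi(b)-b\,\xi(a)=0$.
We claim that
\begin{equation}\label{eq:pde}
b_x=0,\qquad a_y=0,\qquad a_x=b_y.
\end{equation}
If $a=0$, then $b$ is constant and this is clear.
Otherwise $T=b-ua$ is irreducible in $\K[x,y,u]$.
Put $\partial=\partial_x+u\partial_y$.
The polynomial
\[
\partial T=b_x+u(b_y-a_x)-u^2a_y
\]
takes the value $(a\,\xi(b)-b\,\xi(a))/a^2=0$ at $u=b/a$, so $T$ divides it.
In the variables $x$, $u$ and $y-ux$, the operator $\partial$ is the partial derivative with respect to $x$, and so it lowers the degree in $x$.
Hence $\partial T=0$, which is \eqref{eq:pde}.

Put $c=a_x$.
By \eqref{eq:pde}, both partial derivatives of each of $a-cx$, $b-cy$ and $-c$ vanish, so these three polynomials lie in $\K[x^p,y^p]$.
Homogenize them to the least common degree, and let $\Phi=\sum\Phi_i\partial_i$ have the results as coefficients.
Then $\Phi$ induces $\xi$.
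The only possible irreducible common factor of the coefficients of $\theta_E\wedge\Phi$ is therefore $x_3$.
If $x_3$ were a common factor, then on $x_3=0$ we would have $\Phi_3=0$ and $x_1\Phi_2=x_2\Phi_1$.
Comparing exponents modulo $p$ would give $\Phi_1=\Phi_2=0$ there, against the choice of the degree.
So $\theta_E\wedge\theta$ is a polynomial multiple of $\theta_E\wedge\Phi$.
\end{proof}

For an arrangement $\A$ of $n\geq1$ lines, let $\E_\A$ be the sheaf on $\PP^2$ associated with $D(\A)/S\theta_E$.
This module is a direct summand of the reflexive module $D(\A)$.
Hence $\E_\A$ is a vector bundle of rank $2$, and $H^0(\E_\A(t))$ is the part of degree $t$ of the module.
If $H\in\A$ contains $n_H$ intersection points, restriction of vector fields to $H$ gives the exact sequence
\[
0\longrightarrow\E_{\A\setminus\{H\}}(-1)\longrightarrow\E_\A\longrightarrow\mathcal{O}_H(1-n_H)\longrightarrow0.
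\]
Surjectivity at an intersection point is seen from the radial vector field centered there.
Starting from $\E_\A=\mathcal{O}^2$ for $n=1$, we obtain the familiar formulas
\begin{equation}\label{eq:chern}
c_1(\E_\A)=1-n,\qquad c_2(\E_\A(t))=\chi_0(\A,t)
\end{equation}
in every characteristic.

\begin{proposition}\label{prop:plane}
Let $\B$ be an arrangement of $n\geq4p$ lines in $\PP^2(\F_p)$.
Let $\A$ be a line arrangement over an algebraically closed field of characteristic $p$ with $L(\A)\simeq L(\B)$.
Then $\A$ is defined over $\F_p$ in suitable coordinates.
\end{proposition}

\begin{proof}
Since $4p\leq n\leq p^2+p+1$, we have $p\geq3$.
As in $\B$, at most $p+1$ lines of $\A$ are concurrent, and each line of $\A$ contains at most $p+1$ intersection points.
Write $\chi_0(t)=\chi_0(\A,t)=\chi_0(\B,t)$ and $\E=\E_\A$.

\medskip\noindent
\textit{Step 1. There is a derivation $\theta\in D(\A)\setminus S\theta_E$ of degree $r$ with $3r<4p$.}

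For $\B$, summing over all rational points gives $\sum m_P=n(p+1)$ and $\sum m_P^2=n(n+p)$.
By the Cauchy--Schwarz inequality, the number $z$ in \eqref{eq:chi} satisfies
\[
z\leq p^2+p+1-\frac{n(p+1)^2}{n+p}=\frac{p(p^2+p+1-n)}{n+p}\leq\frac{p^2}{5}.
\]
Put $j=\lceil p/3\rceil\leq p-1$.
Then
\[
\chi_0(p+j)=z-j(n-1-2p-j)\leq\frac{p^2}{5}-jp<0.
\]

We now use Schwarzenberger's Riemann--Roch argument \cite{Sc}.
Put $s=\lfloor(n-2)/2\rfloor\geq p+j$.
The function $\chi_0$ decreases for $t\leq s$, so $\chi_0(s)<0$.
Since $c_1(\E(s))\in\{-1,-2\}$, the Euler characteristic of $\E(s)$ is $1-\chi_0(s)>0$.
By Serre duality, $h^2(\E(s))=h^0(\E(n-4-s))$, and $n-4-s\leq s$.
Hence $H^0(\E(s))\neq0$.

Let $r\leq s$ be minimal with $H^0(\E(r))\neq0$.
A nonzero section of $\E(r)$ vanishes on no curve, so $\chi_0(r)=c_2(\E(r))\geq0$.
Therefore $r\leq p+j-1$, which gives $3r<4p$.

\medskip\noindent
\textit{Step 2. More than $3p$ lines of $\A$ are tangent to a nonzero derivation $\Phi$ whose coefficients are $p$-th powers of linear forms.}

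The form $I(\theta)$ has degree $3r<n$ and vanishes on every line of $\A$, so it is zero.
Take $g$ and $\Phi$ as in Lemma~\ref{lem:power}.
Then $\deg g+\deg\Phi=r<2p$, so $\deg\Phi$ is $0$ or $p$.
The derivation $\Phi$ is tangent to each line in the set $\A'=\{H\in\A:\alpha_H\nmid g\}$, and $|\A'|\geq n-r+\deg\Phi$.
If $\deg\Phi=0$, then $\A'$ consists of more than $2p$ concurrent lines, which is impossible.
So $\deg\Phi=p$ and $|\A'|>3p$.

\medskip\noindent
\textit{Step 3. The arrangement $\A$ is defined over $\F_p$.}

Define an additive map $\sigma\neq0$ on the space of linear forms by $\sigma(\alpha)^p=\Phi(\alpha)$.
It satisfies $\sigma(c\alpha)=c^{1/p}\sigma(\alpha)$.
For $H\in\A'$ we have $\sigma(\alpha_H)=\lambda_H\alpha_H$ with a scalar $\lambda_H$.
So $\alpha_H$ lies in the kernel or in the image of $\sigma$.
If $\sigma$ were not bijective, both would be proper subspaces, and we would get $|\A'|\leq2(p+1)\leq3p$.

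Hence $\sigma$ is bijective and every $\lambda_H$ is nonzero.
After rescaling the forms, $\sigma(\alpha_H)=\alpha_H$ for all $H\in\A'$.
Take three independent ones as coordinates.
Then $\sigma(\sum c_ix_i)=\sum c_i^{1/p}x_i$, so all lines of $\A'$ are defined over $\F_p$.

Finally, a line that is not defined over $\F_p$ contains at most one point of $\PP^2(\F_p)$.
It therefore meets $\A'$ in at least $|\A'|-p>p+1$ points, and cannot belong to $\A$.
\end{proof}

To pass to higher rank we use a standard fact from matroid theory (compare \cite{PZ}).
We include the proof.

\begin{lemma}\label{lem:cross}
Let $\A$ be an arrangement of rank $\ell$ in $\K^\ell$, and let $\K_0\subseteq\K$ be a subfield.
Suppose that, for every $X\in L(\A)$ of dimension $2$, the cross-ratio of any four distinct members of $\A^X$ lies in $\K_0$.
Then $\A$ is defined over $\K_0$ in suitable coordinates.
\end{lemma}

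\begin{proof}
Take $\ell$ independent forms $\alpha_H$ as coordinates.
Consider the bipartite graph that joins each of the other forms to the coordinates occurring in it, so that edges correspond to nonzero coefficients.
Rescale the forms and the coordinates so that the coefficients on a spanning forest equal $1$.

Call an edge bad if its coefficient is not in $\K_0$, and suppose that there is one.
Then some cycle has exactly one bad edge, and a shortest such cycle has no chord.
Let $x_1,\dots,x_m$ be the coordinates on this cycle, and set the other coordinates equal to zero.
Up to scalars, the forms on the cycle become $x_i-c_ix_{i+1}$, with indices modulo $m$, and $c_1\cdots c_m\notin\K_0$.
Imposing $x_i=c_ix_{i+1}$ for $i\leq m-2$ gives an element of $L(\A)$ of dimension $2$.
On it, the four forms
\[
x_{m-1},\qquad x_m,\qquad x_{m-1}-c_{m-1}x_m,\qquad x_m-c_mc_1\cdots c_{m-2}\,x_{m-1}
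\]
have cross-ratio $c_1\cdots c_m$ in a suitable order.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
Since $|\B|>1+p+\dots+p^{\ell-2}$, the rank of $\B$ is $\ell$.
So we may assume that $\A$ is an arrangement of rank $\ell$ in $\K^\ell$.

Let $X\in L(\B)$ have dimension $3$.
It lies in $(p^{\ell-3}-1)/(p-1)$ rational hyperplanes, and each rational hyperplane of $X$ is cut out by $p^{\ell-3}$ of the others.
Hence
\[
|\B^X|\geq\frac{1}{p^{\ell-3}}\left(4(p+\dots+p^{\ell-2})-\frac{p^{\ell-3}-1}{p-1}\right)\geq4p.
\]
By Proposition~\ref{prop:plane}, for each $Y\in L(\A)$ of dimension $3$ the arrangement $\A^Y$ is defined over $\F_p$ after a change of coordinates over the algebraic closure of $\K$.
Every element of $L(\A)$ of dimension $2$ lies in such a $Y$.
So the hypothesis of Lemma~\ref{lem:cross} holds with $\K_0=\F_p$, and $\A$ is defined over $\F_p$.

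Proposition~\ref{prop:criterion} now applies to both $\A$ and $\B$, and its condition depends only on the intersection lattice.
\end{proof}

\section*{AI Disclosure}
This article was written by an AI system.
No computer calculation is used in the proofs.

\end{document}
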